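\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Distributed domination on sparse graphs in an absolute constant number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Domination in an absolute constant number of rounds}
\institute{}
\maketitle

\begin{abstract}
Let $\nabla_1$ be the largest edge density of a $1$-shallow minor of the network. We show that a minimum dominating set can be approximated within a factor $\Oof_\eps(\nabla_1^{1+\eps})$ in the LOCAL model, deterministically, in a number of rounds that depends only on $\eps$, and without any knowledge of $\nabla_1$. If $\nabla_1$ is known, the factor drops to $\Oof(\nabla_1)$ in $\Oof(1)$ randomized or $\Oof(\log\log\nabla_1)$ deterministic rounds. Earlier algorithms have either a factor exponential in $\nabla_1$ or a running time that depends on the graph class. We also prove that $T$ rounds force a factor $\Omega(\nabla_1/(T\log\nabla_1)^3)$, even with randomization and on graphs of degeneracy $\Oof(T\log\nabla_1)$.

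\keywords{Dominating set \and LOCAL algorithm \and Bounded expansion \and Lower bounds.}
\end{abstract}

\section{Introduction}

A set of vertices dominates a graph $G$ if it meets the closed neighborhood of every vertex, and $\gamma(G)$ is the least size of such a set. We consider the problem of approximating a minimum dominating set in the LOCAL model. Here $G$ is the communication network, the vertices carry unique identifiers, messages and local computations are unrestricted, and only the number of synchronous rounds is counted.

A constant factor cannot be reached in a constant number of rounds on general graphs~\cite{KMW}, and not even on graphs of arboricity two~\cite{DGI}. It can be reached on planar graphs, as shown by Lenzen et al.~\cite{LPW}, and on classes with an excluded topological minor, as shown by Czygrinow et al.~\cite{CHWW}. Write $\nabla_r(G)$ for the largest edge density of an $r$-shallow minor of $G$. Kublenz, Siebertz and Vigny~\cite{KSV} proved that a bound on $\nabla_1(G)$ suffices, which covers all classes of bounded expansion. Given $k\geq\nabla_1(G)$, their algorithm has approximation factor $k^{\Oof(tk)}$, where $t\leq 2k+1$ is such that $K_{t,t}\not\subseteq G$. Its number of rounds is an \emph{absolute} constant, that is, it does not depend on $k$. The factor is still exponential in the journal version by Heydt et al.~\cite{Heydt}.

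Much better factors were found recently for the setting where the number of rounds may depend on the class. Suppose that $\nabla_0(G)\leq a$ throughout the class. Amiri and Siebertz~\cite{AS} obtained the factor $2a+1+\eps$ on proper minor-closed classes, and Amiri et al.~\cite{ASW} removed the $\eps$ while using only short messages. Picavet~\cite{Picavet} obtained $2a+1+\eps$ on all classes with bounded $\nabla_1$. No deterministic algorithm whose running time is independent of $|V(G)|$ beats the factor $2k+1$ on the $k$-th powers of paths~\cite[Theorem~8.7]{AS}. These graphs have pathwidth at most $k$, and hence $\nabla_1\leq k$.

For an absolute constant number of rounds we are not aware of any subexponential factor, except on special classes such as graphs of girth at least seven~\cite{LWenning} and $K_{2,t}$-minor-free graphs~\cite{BGPW}.

\medskip
We bring the factor in the theorem of~\cite{KSV} down from exponential to almost linear, and we remove its assumption that a bound on $\nabla_1(G)$ is supplied. A single algorithm, with a single running time, thus serves all classes of bounded expansion. From now on, all constants hidden by $\Oof$ and $\Omega$ are absolute.

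\begin{theorem}\label{thm:uniform}
For every $\eps\in(0,1]$ there is a deterministic LOCAL algorithm that, on every graph $G$ and without further input, computes in $\Oof(\eps^{-1}\log(2/\eps))$ rounds a dominating set of size $\Oof(\eps^{-2}(1+\nabla_1(G))^{1+\eps})\cdot\gamma(G)$.
\end{theorem}

If a bound is supplied, we obtain a linear factor. A randomized algorithm is always required to return a dominating set, and its factor refers to the expected size.

\begin{theorem}\label{thm:linear}
Given a positive integer $k\geq\nabla_1(G)$, a minimum dominating set can be approximated in the LOCAL model within a factor
\begin{enumerate}
\item[(a)] $\Oof(k)$ in $\Oof(1)$ rounds with randomization,
\item[(b)] $\Oof(k+\eps^{-1}k^\eps\,\nabla_0(G))$ in $\Oof(1/\eps)$ rounds deterministically, for all $\eps\in(0,1]$,
\item[(c)] $\Oof(k)$ in $\Oof(\log\log(4k))$ rounds deterministically.
\end{enumerate}
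\end{theorem}

The factor in (c) is optimal up to a constant because of the powers of paths. Additional rounds also give the right constant.

\begin{theorem}\label{thm:tradeoff}
Given an integer $k\geq\nabla_1(G)$, a rational $a\geq\nabla_0(G)$ with $1/2\leq a\leq k$, and $\eta\in(0,1]$, a deterministic LOCAL algorithm computes in $\Oof(\eta^{-12}\log(2k/\eta))$ rounds a dominating set of size at most $(2a+1+\eta k)\cdot\gamma(G)$.
\end{theorem}

For fixed $\eta$ this gives the factor $(2+\eta)k+1$ in $\Oof(\log k)$ rounds. For $\eta=\eps/k$ it recovers the factor of Picavet, whose algorithm has a better dependence on $\eps$. Finally, we show that fast algorithms must pay for $\nabla_1$, even if $\nabla_0$ is small.

\begin{theorem}\label{thm:lower}
Let $k\geq2$ and $T\geq1$. Every $T$-round LOCAL algorithm, randomized or not, has factor $\Omega(k/(T\log k)^3)$ on the graphs with $\nabla_1(G)\leq k$ and $\nabla_0(G)\leq (T+2)\log_2k+1$.
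\end{theorem}

Hence Theorem~\ref{thm:linear}(a) is optimal up to $\Oof(\log^3k)$. Moreover, any algorithm with factor $\Oof(a)$ for all $a$ and $k$, such as that of~\cite{Picavet}, needs $\Omega(k^{1/4}/\log k)$ rounds. So the factors of the recent work are out of reach in the setting of Theorem~\ref{thm:uniform}.

\medskip
The algorithms for Theorems~\ref{thm:uniform} and~\ref{thm:linear} have three stages.
\begin{enumerate}
\item For all but $2\gamma(G)$ vertices, the whole ball of radius \emph{two} can be dominated by few vertices (Lemma~\ref{lem:balls}). We use these small sets to hand each edge to a nearby \emph{arbiter}, so that every vertex depends on few arbiters. The arbiters then compute orientations of small out-degree (Lemmas~\ref{lem:first} and~\ref{lem:second}). This is the main new idea. It replaces the enumeration of pseudo-covers that causes the exponential loss in~\cite{CHWW,KSV}.
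\item The orientations turn the out-neighborhood of each vertex into a tournament, and the vertex chooses a winner. This leads to a polynomial factor (Corollary~\ref{cor:poly}).
\item We use the stars of this dominating set to find a much smaller one (Lemmas~\ref{lem:root} and~\ref{lem:regions}).
\end{enumerate}

One case is left open. We do not obtain the factor $\Oof(k)$ \emph{deterministically} in $\Oof(1)$ rounds when $\nabla_0(G)=k^{1-o(1)}$.

\section{Preliminaries}

Graphs are finite and simple. We write $N[v]$ for the closed neighborhood of $v$, $N[A]$ for $\bigcup_{v\in A}N[v]$, and $N_r[v]$ for the ball of radius $r$ around $v$. A set $A$ \emph{dominates} $W$ if $W\subseteq N[A]$. An \emph{$r$-shallow minor} of $G$ arises from a subgraph by contracting disjoint connected \emph{branch sets} of radius at most $r$. The maximum of $|E(H)|/|V(H)|$ over these minors $H$ is $\nabla_r(G)$.

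If $\nabla_0(H)\leq\delta$ for an integer $\delta$, then $H$ has an orientation with out-degrees at most $\delta$~\cite{Hakimi}. For real $\delta$ the same flow argument gives a fractional orientation: numbers $o(u,v)\geq0$ with $o(u,v)+o(v,u)=1$ for each edge $uv$ and $\sum_{v}o(u,v)\leq\delta$ for each $u$.

A \emph{selector} is a map $s$ on $V(G)$ with $s(v)\in N[v]$ for all $v$. Its image is a dominating set, whose size we denote by $|s|$. Conversely, a dominating set yields a selector in one round. Ties are always broken by identifiers. The following notation is fixed until Section~\ref{sec:lower}.

\begin{tcolorbox}
\begin{tabular}{l l}
- $G$, $\gamma$ & :~ the input graph and $\gamma(G)$.\\
- $k$ & :~ a positive integer with $k\geq\nabla_1(G)$.\\
- $D$ & :~ a dominating set of size $\gamma$ (not computed).\\
- $d$ & :~ a selector with image $D$ (not computed).\\
- $O$ & :~ an orientation of $G$ with out-degrees $\leq k$ (not computed).
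\end{tabular}
\end{tcolorbox}

We start with two standard counting tools. The second is a random contraction argument for shallow minors with overlapping branch sets, compare~\cite{HQ}.

\begin{lemma}\label{lem:count}
Let $\nabla_0(H)\leq\delta$, let $Y\subseteq V(H)$ and let $\theta\geq2\delta$ be positive. At most $2\delta|Y|/\theta$ vertices outside $Y$, and at most $4\delta|Y|/\theta$ vertices in total, have $\theta$ or more neighbors in $Y$.
\end{lemma}
\begin{proof}
If $m$ such vertices lie outside $Y$, then $\theta m\leq\delta(m+|Y|)$, and so $m\leq2\delta|Y|/\theta$. For those inside $Y$, use that the degrees in $H[Y]$ sum to at most $2\delta|Y|$.\qed
\end{proof}

\begin{lemma}\label{lem:walks}
Let $H$ be a graph on $V(G)$. Suppose that each edge $xy$ of $H$ has a \emph{route} $(x,p,q,y)$, in which consecutive vertices are equal or adjacent in $G$. We say that $x$ \emph{uses} $p$ and that $y$ \emph{uses} $q$. If every vertex is used by at most $\lambda\geq1$ vertices other than itself, then $\nabla_0(H)\leq8\lambda^2k$.
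\end{lemma}
\begin{proof}
Let $H'\subseteq H$. Make each vertex of $H'$ a center independently with probability $1/2$. Every vertex of $G$ that is not a center picks, uniformly at random, one of the other vertices that use it, if there is one. It joins the branch set of that vertex if that vertex is a center. This defines a $1$-shallow minor of $G$ on the centers, and so the expected number of its edges is at most $k|V(H')|/2$.

Consider an edge of $H'$ with route $(x,p,q,y)$. With probability at least $1/(16\lambda^2)$, both $x$ and $y$ are centers, $p$ joins $x$ unless $p\in\{x,y\}$, and $q$ joins $y$ unless $q\in\{x,y,p\}$. The route then lies in the branch sets of $x$ and $y$, which are therefore adjacent. Thus $|E(H')|/(16\lambda^2)\leq k|V(H')|/2$.\qed
\end{proof}

The next lemma extends the key lemma of~\cite{LPW,KSV} from neighborhoods to balls of radius two. A bound on $\nabla_1$ is still enough.

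\begin{tcolorbox}
Every vertex $x$ computes a smallest set $Z(x)\subseteq N_3[x]$ that dominates $N_2[x]$. Let $\kappa\coloneqq65k^3$. We call $x$ \emph{exceptional} if $|Z(x)|>\kappa$. This notion is used only in the analysis.
\end{tcolorbox}

\begin{lemma}\label{lem:balls}
At most $2\gamma$ vertices are exceptional.
\end{lemma}
\begin{proof}
Define a graph $H$ by the routes $(x,p,q,d(q))$ with $x\neq d(q)$, where $p$ is $x$ or an in-neighbor of $x$ in $O$, and $q\in N[p]$. Apart from itself, a vertex $v$ is used only by its out-neighbors and by $d(v)$. Lemma~\ref{lem:walks} with $\lambda=2k$ gives $\nabla_0(H)\leq32k^3$. By Lemma~\ref{lem:count}, at most $\gamma$ vertices outside $D$ have $64k^3$ or more $H$-neighbors in $D$.

Let $x$ be any other vertex outside $D$ and let $p\in N[x]$. If $p$ is one of the at most $k$ out-neighbors of $x$, we dominate $N[p]$ by $p$. Otherwise $N[p]$ is dominated by the $H$-neighbors of $x$ in $D$. Hence $|Z(x)|\leq k+64k^3\leq\kappa$.\qed
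\end{proof}

\section{Arbiters and orientations}

Suppose that every edge of a graph $H$ on $V(G)$ is assigned to a vertex, its \emph{arbiter}, at constant distance from its ends in $G$. In a constant number of rounds each arbiter can collect its edges, orient them so as to minimize the maximum out-degree, and report the result. If $\nabla_0(H)\leq\delta$ for an integer $\delta$, then each arbiter directs at most $\delta$ edges away from any one vertex. It therefore suffices that the edges at a vertex have few different arbiters.

\begin{tcolorbox}
Name the ends of each edge $xy$ of $G$ so that $|Z(x)|\leq|Z(y)|$. Its arbiter is a vertex $z\in Z(x)$ that maximizes $|N[z]\cap N[y]|$. The \emph{list} $L(v)$ consists of $v$ and its out-neighbors in the resulting orientation.
\end{tcolorbox}

Call an edge \emph{regular} if at least one of its ends is not exceptional. Let $L^*(v)$ consist of $v$ and its out-neighbors along regular edges. Note that $L^*(v)=L(v)$ if $v$ is not exceptional.

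\begin{lemma}\label{lem:first}
Every vertex $v$ satisfies $|L^*(v)|\leq\ell_0\coloneqq9k^2\kappa+1=\Oof(k^5)$.
\end{lemma}
\begin{proof}
Let $xy$ be a regular edge, named as above, with arbiter $z$. Then $|Z(x)|\leq\kappa$. As $Z(x)$ dominates $N[y]\subseteq N_2[x]$, we have $|N[z]\cap N[y]|\geq|N[y]|/\kappa$.

Let $n=|N[v]|$. We may assume that $n>4k\kappa$. The regular edges in which $v$ plays the role of $x$ have at most $\kappa$ arbiters. If $v$ plays the role of $y$, then the arbiter has at least $n/\kappa-1\geq n/(2\kappa)\geq2k$ neighbors in $N[v]$. By Lemma~\ref{lem:count} there are at most $8k\kappa$ such vertices. So at most $k(\kappa+8k\kappa)$ regular edges leave~$v$.\qed
\end{proof}

Next we orient the pairs that occur together in a list. This is a local version of the fraternal augmentation of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}. Lists of different lengths are treated separately, so that long lists do no harm.

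\begin{tcolorbox}
For $\ell\geq1$, the graph $H_\ell$ joins two distinct vertices if they lie in a common list of size $\ell$. For an edge $xy$ of $H_\ell$, where $x$ has the smaller identifier, choose $z\in Z(x)\cap N[y]$. This is possible as $y\in N_2[x]$. The arbiter of $xy$ is $z$ if $z\in L(y)$, and it is $y$ otherwise. Each $H_\ell$ is oriented on its own.
\end{tcolorbox}

\begin{lemma}\label{lem:second}
For $\ell\leq\ell_0$, the subgraph of $H_\ell$ induced by the non-exceptional vertices has out-degrees at most $\Delta\coloneqq8k(\kappa+1)\ell_0^3=\Oof(k^{19})$.
\end{lemma}
\begin{proof}
The routes $(x,v,v,y)$ with $x,y\in L(v)$ and $|L(v)|=\ell$ show by Lemma~\ref{lem:walks} that $\nabla_0(H_\ell)\leq8\ell^2k$. For a non-exceptional vertex $x$, the set
\[M(x)\coloneqq L^*(x)\cup\bigcup_{z\in Z(x)}L^*(z)\]
has at most $(\kappa+1)\ell_0$ elements. It remains to check that the arbiter of an edge $xy$ with non-exceptional ends lies in $M(x)\cap M(y)$. Let $z$ be the vertex chosen for $xy$. If $z\in L(y)$, then $z\in M(y)$ and $z\in L^*(z)\subseteq M(x)$. Otherwise $zy$ is a regular edge of $G$ directed towards $y$. Then $y\in L^*(z)\subseteq M(x)$ and $y\in M(y)$.\qed
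\end{proof}

\section{Finding dominators}

A list of size $\ell$ induces a tournament in $H_\ell$. In a tournament, a vertex $u$ of maximum in-degree can be reached from every other vertex $w$ by a directed path of length at most two. Indeed, otherwise $u$ and all its in-neighbors would be in-neighbors of $w$.

\begin{tcolorbox}
Let $s_1(v)$ be a vertex $u\in N[v]$ that maximizes $|Z(u)|$. Let $s_2(v)$ be a vertex of maximum in-degree in the tournament on $L(v)$.
\end{tcolorbox}

We say that a set $Y$ \emph{covers} a pair $(s,s')$ of selectors if, for every vertex $v$, it contains $s(v)$ or $s'(v)$.

\begin{lemma}\label{lem:pair}
Some set of size $\Oof(k^{43})\gamma$ covers $(s_1,s_2)$.
\end{lemma}
\begin{proof}
If $N[v]$ contains an exceptional vertex, then $s_1(v)$ is exceptional. By Lemma~\ref{lem:balls}, these $v$ are covered by $2\gamma$ vertices. We count the values $s_2(v)$ for the remaining $v$. If $d(v)\notin L(v)$, then $v\in L^*(d(v))$, which happens for at most $\ell_0\gamma$ vertices $v$. If $d(v)\in L(v)$, then $s_2(v)$ is reachable from $D$ by a directed path of length at most two on non-exceptional vertices in one of $H_1,\ldots,H_{\ell_0}$. By Lemma~\ref{lem:second}, at most $\ell_0(1+\Delta+\Delta^2)\gamma$ vertices are reachable in this way.\qed
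\end{proof}

A vertex that does not know $k$ cannot tell which of its two choices is the right one. Making this decision is a vertex cover problem, which we solve by a procedure in the spirit of~\cite{BCS}.

\begin{lemma}\label{lem:merge}
Given selectors $s,s'$ and an integer $R\geq1$, we can compute in $\Oof(R)$ rounds, without knowing $k$, a selector of size $\Oof(Rk^{1/R})|Y|$, where $Y$ is a smallest set that covers $(s,s')$.
\end{lemma}
\begin{proof}
If $s(v)=s'(v)$, then $v$ selects this vertex, which lies in $Y$. The other vertices define a graph $H$ with edges $s(v)s'(v)$, and it suffices to compute a small vertex cover of $H$. The routes $(s(v),v,s'(v),s'(v))$ give $\nabla_0(H)\leq8k$.

We repeat the following step $R$ times. Each vertex with uncovered edges sends one unit, split evenly, along these edges. A vertex is \emph{full} if it receives at least one unit in this step. We add to the cover all full vertices, and every vertex $u$ that has sent a total of at least $\deg_H(u)^{-1/R}$ to vertices that are not full. If $u$ is not added, then less than a $\deg_H(u)^{-1/R}$ fraction of its uncovered edges stay uncovered. So all edges are covered after $R$ steps.

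We count the added vertices outside $Y$. All their neighbors lie in $Y$. By Lemma~\ref{lem:count}, at most $|Y|$ of them have degree at least $16k$ in $H$. In each step at most $|Y|$ of them are full, as $Y$ sends at most $|Y|$ units. Each of the others sends at least $(16k)^{-1/R}$ to vertices of $Y$ that are not full, so there are at most $(16k)^{1/R}|Y|$ of them per step.\qed
\end{proof}

We apply this to $(s_1,s_2)$ with $R=1$.

\begin{corollary}\label{cor:poly}
A selector of size $\Oof(k^{44})\gamma$ can be computed deterministically in $\Oof(1)$ rounds without knowing $k$.
\end{corollary}

\section{Cleaning up}

The exponent $44$ will not matter, as we now give two ways to shrink a dominating set. The first selects the vertices that see many stars of the current solution. A selection of this kind is also used in~\cite{ASW}.

\begin{tcolorbox}
For a selector $s$, let $X_K(s)$ be the set of all $u$ with $|s(N[u])|>K$. Let $s^+(v)$ be a vertex $u\in N[v]$ that maximizes $|s(N[u])|$. The graph $G_s$ joins each vertex $u$ to all vertices of $s(N[u])\setminus\{u\}$.
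\end{tcolorbox}

The routes $(u,u,v,s(v))$ and Lemmas~\ref{lem:count} and~\ref{lem:walks} show that, for every integer $K\geq16k$,
\begin{equation}\label{eq:stars}
\nabla_0(G_s)\leq8k\qquad\text{and}\qquad|X_K(s)|\leq32k|s|/K.
\end{equation}

\begin{lemma}\label{lem:root}
Let $|s|\leq ck\gamma$ with $c\geq1$. Some set $Y$ of size at most $34\sqrt c\,k\gamma$ covers $(s,s^+)$. Given $c$ and $k$, it can be computed in $\Oof(1)$ rounds.
\end{lemma}
\begin{proof}
Let $K=16k\lceil\sqrt c\,\rceil$, $X=X_K(s)$ and $Y=X\cup\{s(v):v\notin N[X]\}$. If $v\in N[X]$, then $s^+(v)\in X$, so $Y$ covers the pair. If $v\notin N[X]$, then $d(v)\notin X$, and $s(v)$ is one of the at most $K$ elements of $s(N[d(v)])$. Together with~\eqref{eq:stars} this gives $|Y|\leq2\sqrt c\,k\gamma+K\gamma\leq34\sqrt c\,k\gamma$.\qed
\end{proof}

The second way reduces the problem to dominating small sets. We treat these first. The deterministic part below is a threshold greedy algorithm as in~\cite{LW}.

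\begin{lemma}\label{lem:small}
Let $C$ be a fixed constant. Given $k$ and a set $U$ with $|U|\leq(2k)^C\gamma$, we can dominate $U$
\begin{enumerate}
\item[(a)] by an expected number of $\Oof(k)\gamma$ vertices in $\Oof(1)$ rounds,
\item[(b)] deterministically by $\Oof(k+\eps^{-1}k^\eps\,\nabla_0(G))\gamma$ vertices in $\Oof(1/\eps)$ rounds.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b=\lceil(2k)^\eps\rceil$, $R=\lceil C/\eps\rceil$ and $\theta_i=2kb^{R-i}$. We compute sets $U=U_0\supseteq\dots\supseteq U_R$, and step $i$ dominates $U_{i-1}\setminus U_i$. After step $i$, no vertex will dominate more than $\theta_i$ vertices of $U_i$. Hence $|U_i|\leq\theta_i\gamma$, which also holds for $i=0$. In the end we select the at most $2k\gamma$ vertices of $U_R$. In step $i$ let
\[X_i=\{u:|N[u]\cap U_{i-1}|>\theta_i\}.\]
Lemma~\ref{lem:count} gives $|X_i|\leq4\nabla_0(G)\,b\gamma$. For (b), we select $X_i$ and put $U_i=U_{i-1}\setminus N[X_i]$.

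For (a), take $\eps=1/3$ and let $U'$ be the set of all $v\in U_{i-1}$ with $|N[v]\cap X_i|<b^2$. Select each vertex of $X_i$ independently with probability $1/b$, and then select the vertices of $U_{i-1}\setminus U'$ that this sample does not dominate. The expected cost is at most $4k\gamma+e^{-b}b^{3C}\gamma=\Oof(k)\gamma$. Also select $X'=\{u:|N[u]\cap U'|>\theta_i\}$ and put $U_i=U'\setminus N[X']$. Since $X'\subseteq X_i$, double counting gives $|X'|\leq b^2|U'|/\theta_i\leq b^3\gamma=\Oof(k)\gamma$.\qed
\end{proof}

\begin{lemma}\label{lem:regions}
Suppose that we are given $k$, a number $\Lambda\geq1$, a selector $s$ with $|s|\leq\Lambda\gamma$, and a set $Q$ that dominates the image $S$ of $s$. In $\Oof(1)$ rounds we can compute a set of at most $2|Q|+65k\gamma$ vertices that dominates all but $\Oof(k^3\Lambda)\gamma$ vertices of $G$.
\end{lemma}
\begin{proof}
Each $y\in S$ chooses $h(y)\in Q\cap N[y]$. The sets $V_q=\{v:h(s(v))=q\}$ for $q\in Q$ partition $V(G)$, and $V_q\subseteq N_2[q]$. Call $u$ \emph{strong} for $q$ if $|N[u]\cap V_q|>2k$. Such a vertex has at least $k$ in-neighbors in $V_q$ with respect to $O$, and every vertex is an in-neighbor of at most $k$ vertices. By Hall's theorem, the vertices $u$ that are strong for $q$ have distinct neighbors $v_{u,q}\in V_q$.

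Join $u$ to $q\neq u$ whenever $u$ is strong for $q$, with route $(u,v_{u,q},s(v_{u,q}),q)$. A vertex occurs at most once as $v_{u,q}$, and in the third position a vertex $y$ is used only by $h(y)$. By Lemma~\ref{lem:walks} this graph has $\nabla_0\leq32k$. Let $X$ consist of $Q$ and the vertices that are strong for at least $64k$ elements of $Q$. Lemma~\ref{lem:count} gives $|X|\leq2|Q|$.

Let $W_q=V_q\setminus N[X]$, and let $D_q$ be the set of vertices of $D\setminus X$ that are strong for $q$. Then $\sum_q|D_q|\leq64k\gamma$. If $v\in W_q\setminus N[D_q]$, then $d(v)$ is not strong for $q$. So at most $2k$ such vertices $v$ share the same pair $(d(v),s(v))$. The entries of this pair are equal or adjacent in $G_s[D\cup S]$. By~\eqref{eq:stars},
\[\sum_q|W_q\setminus N[D_q]|\leq\beta\gamma,\qquad\text{where }\beta\coloneqq2k\bigl(16k(\Lambda+1)+1\bigr).\]
Now each $q$ computes a set $A_q\subseteq N_3[q]$ that minimizes $\beta|A_q|+|W_q\setminus N[A_q]|$. Comparing with $D_q$ and summing, we get
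\[\beta\sum_q|A_q|+\sum_q|W_q\setminus N[A_q]|\leq65k\beta\gamma.\]
Thus $X\cup\bigcup_qA_q$ is as required.\qed
\end{proof}

\section{The algorithms}

We can now assemble the algorithms. Each starts with the selector $s$ of Corollary~\ref{cor:poly}, which has size at most $c_0k\gamma$ with $1\leq c_0=\Oof(k^{43})$. Note that for $A\geq1$ the recurrence $c_{i+1}=A\sqrt{c_i}$ gives $1\leq c_i\leq A^2c_0^{1/2^i}$.

\begin{enumerate}
\item \emph{Proof of Theorem~\ref{thm:uniform}.} Let $R=\lceil4/\eps\rceil$. Replace $s$ by the result of Lemma~\ref{lem:merge} for the pair $(s,s^+)$, and do so $i=\lceil\log_2(86/\eps)\rceil$ times. No step needs $k$, so we may analyze it with $k=\max\{1,\lceil\nabla_1(G)\rceil\}$. By Lemma~\ref{lem:root} the recurrence applies with $A=\Oof(Rk^{1/R})$, and hence $c_i=\Oof(\eps^{-2}k^\eps)$.

\item \emph{Proof of Theorem~\ref{thm:linear}(a) and (b).} Dominate the image of $s$ by a set $Q$ using Lemma~\ref{lem:small}. Apply Lemma~\ref{lem:regions}. For every outcome of $Q$, only $\Oof(k^{47})\gamma$ vertices remain undominated. Dominate them using Lemma~\ref{lem:small} again.

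\item \emph{Proof of Theorem~\ref{thm:linear}(c).} Replace $s$ by a selector into the set $Y$ of Lemma~\ref{lem:root}, and repeat. The recurrence applies with $A=34$, so $c_i=\Oof(1)$ after $\Oof(\log\log(4k))$ repetitions.\qed
\end{enumerate}

\section{Spending more rounds}

In this section we prove Theorem~\ref{thm:tradeoff}. As in~\cite{Heydt,AS,Picavet}, we compute a fractional solution and round it. The gain in speed comes from the linear factor of Theorem~\ref{thm:linear}(c), which lets us restrict attention to stars that meet only $\Oof(\eta^{-4})$ neighborhoods of vertices of $D$. After rescaling $\eta$, it suffices to reach the factor $2a+1+\Oof(\eta k)$ for rational $\eta\leq1/2$.

\begin{tcolorbox}
Compute a selector $s$ with $|s|=\Oof(k)\gamma$. Let $K=\lceil16k/\eta\rceil$ and $b=\lceil\eta^{-4}\rceil$. Select $X=X_K(s)$, which has size $\Oof(\eta k)\gamma$ by~\eqref{eq:stars}. The nonempty sets $C_y=s^{-1}(y)\setminus N[X]$ are the \emph{cells}. Every closed neighborhood meets at most $K$ cells.
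\end{tcolorbox}

Each cell is the root of a search tree, similar to the search in~\cite{ASW}. A node $W$ of depth less than $b$ with $|W|>4kb$ has a child $W\setminus N[u]$ for every \emph{branching vertex} $u$, that is, every $u$ with $|N[u]\cap W|\geq|W|/b$. By Lemma~\ref{lem:count} with $\theta=|W|/(2b)$, there are at most $8kb$ children.

Let $U$ be the union of all nodes of size at most $4kb$ in all the trees. Let $P$ consist of $U$, the branching vertices, and the vertices outside $U$ with more than $a+\eta$ neighbors in $U$. If there are $m$ vertices of the last kind, then $(a+\eta)m\leq a(m+|U|)$, so $m\leq a|U|/\eta$. Hence $|P|+|U|\leq\Lambda\gamma$ for a known $\Lambda\geq1$ with $\ln\Lambda=\Oof(\eta^{-4}\log(2k/\eta))$. Once $s$ is known, all this takes $\Oof(1)$ rounds.

The \emph{pieces} are the sets $N[u]$ for $u\in P$, of cost $1$, and the sets $\{v\}$ for $v\in U$, of cost $1/a$. We write $c_i$ for the cost of piece $i$. For a nonnegative weighting $x$ of the pieces, let $c(x)=\sum_ic_ix_i$, and let $x[v]$ be the total weight of the pieces that contain $v$. We minimize the convex function
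\[F(x)=c(x)+\lambda\sum_{\text{cells }C}\ \max_{v\in C}\,\max\{0,1-x[v]\},\qquad\lambda\coloneqq\frac1{\eta^2k}.\]

\begin{lemma}\label{lem:compare}
There is a $0/1$-weighting $x^*$ with $c(x^*)\leq(1+2\eta)\gamma$ and $F(x^*)\leq(1+19\eta)\gamma$.
\end{lemma}
\begin{proof}
Take the pieces $N[u]$ for $u\in D\cap P$ and the pieces $\{v\}$ for $v\in U\cap N[D\setminus P]$. Each vertex of $D$ contributes at most $(a+\eta)/a\leq1+2\eta$ to the cost.

Consider a cell that meets $N[u]$ for at most $b$ vertices $u\in D$. In its tree we can descend along branching vertices from $D$ until we reach a node of size at most $4kb$, because after $b$ such steps the node would be empty. The branching vertices lie in $P$ and the final node lies in $U$, so the chosen pieces cover the cell. There are at most $K\gamma/b\leq17\eta^3k\gamma$ other cells, and each adds at most $\lambda$ to $F$.\qed
\end{proof}

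The next lemma is a multiplicative update argument in the style of~\cite{KW}.

\begin{lemma}\label{lem:update}
A weighting $\bar x$ with $F(\bar x)\leq(1+23\eta)\gamma$ can be computed in $\Oof(\eta^{-12}\log(2k/\eta))$ rounds.
\end{lemma}
\begin{proof}
Start with $x_i=1/\Lambda$ for all $i$. In one step, every cell $C$ with $\min_{v\in C}x[v]<1$ names a vertex that attains this minimum. Let $n_i$ be the number of named vertices in piece $i$, and let $r_i=1-\lambda n_i/c_i$. The vector $(c_ir_i)_i$ is a subgradient of $F$ at $x$. As $n_i/c_i\leq K$, we have $|r_i|\leq\omega\coloneqq\lambda K$, where $16\eta^{-3}\leq\omega\leq17\eta^{-3}$. Let $\mu=\eta/\omega^2$ and replace $x_i$ by $x_i(1-\mu r_i)$. A step takes $\Oof(1)$ rounds.

The potential $\Phi=\sum_ic_i(x_i-x_i^*\ln x_i)$ is nonnegative, and initially it is at most $2(1+\ln\Lambda)\gamma$. Since $-\ln(1-z)\leq z+z^2$ for $|z|\leq1/2$, one step changes $\Phi$ by at most
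\[-\mu\sum_ic_ir_i(x_i-x_i^*)+\mu^2\omega^2c(x^*)\leq-\mu\bigl(F(x)-F(x^*)-2\eta\gamma\bigr).\]
Over $\lceil(1+\ln\Lambda)/(\mu\eta)\rceil$ steps, the average of $F(x)$ is therefore at most $F(x^*)+4\eta\gamma$. By convexity we may take for $\bar x$ the average of these weightings.\qed
\end{proof}

It remains to round. We adapt the threshold rounding of Bansal and Umboh and of Dvo\v{r}\'ak~\cite{BU,Dvorak}. First select every $y$ whose cell $C_y$ contains a vertex $v$ with $\bar x[v]<1-\eta$. These are at most $F(\bar x)/(\lambda\eta)=\Oof(\eta k)\gamma$ vertices. Let $x_u$ and $z_v$ be the weights of $N[u]$ and $\{v\}$ in $\bar x/(1-\eta)$, where missing pieces have weight zero. Select all $u$ with $x_u\geq\theta\coloneqq1/(2a+1)$, and finally the set $Y$ of vertices that are still undominated.

Fix a fractional orientation $o$ of $G$ with out-degrees at most $a$. For $v\in Y$, all $u\in N[v]$ have $x_u<\theta$, and so
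\[1\leq z_v+\sum_{u\in N[v]}x_u\leq z_v+(a+1)\theta+\sum_{u\in N[v]\setminus\{v\}}o(u,v)\,x_u.\]
Summing over $Y$ gives $a\theta|Y|\leq\sum_vz_v+a\sum_{u:\,x_u<\theta}x_u$. The last two selections thus contain at most
\[\frac1\theta\Bigl(\sum_ux_u+\frac1a\sum_vz_v\Bigr)=\frac{2a+1}{1-\eta}\,c(\bar x)\leq(2a+1+\Oof(\eta k))\gamma\]
vertices together. This proves Theorem~\ref{thm:tradeoff}.\qed

\section{A lower bound}\label{sec:lower}

As in~\cite{KMW}, we use a cover of large girth to make a few useful vertices look like many useless ones. Our graph consists of many copies of a set of strings. In each copy, all nonzero strings can be dominated cheaply. Dominating the zero string cheaply requires recognizing it, and the construction reveals it only one block at a time.

Fix $T,m\geq1$ and let $A=\mathbb F_2^m$, $K=2^m$, $L=T+2$ and $t=Lm+1$. A string $x\in A^L$ consists of $L$ \emph{blocks}. We write $x_{<j}$ for its first $j-1$ blocks and $x_{j,i}$ for bit $i$ of block $j$. The \emph{types} are a symbol $*$ and the triples $(j,i,\beta)$ with $1\leq j\leq L$, $1\leq i\leq m$ and $\beta\in\mathbb F_2$, except for the triples $(1,i,0)$. The \emph{level} of $(j,i,\beta)$ is $j$, and the level of $*$ is $L+1$. There are at most $2t$ types.

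Let $B$ be a finite connected cover, of girth more than $2T+3$, of the complete bipartite graph between $A$ and the types. Such a cover exists: replacing the vertex set $V$ of a graph by $V\times\mathbb F_2^{E}$, where the copies of an edge $e$ flip coordinate $e$, at least doubles the girth. The nodes of $B$ are $n$ \emph{sites} $C$, each with a label $\ell(C)\in A$, and at most $2tn/K$ \emph{connectors}, each with a type. A site has one neighbor of each type, and a connector has one neighbor with each label.

For an edge $Cf$ of $B$ we define a shift $\sigma(C,f)\in A^L$. If $f$ has type $(j,i,0)$, the shift is $\ell(C)$ in block $j-1$ and zero elsewhere. For all other types it is zero.

\begin{tcolorbox}
The graph $G$ has a \emph{point} $(C,x)$ for each site $C$ and each $x\in A^L$. For each connector $f$ of level $j$ it has a \emph{hub} $f$, which is adjacent to \emph{links} $(f,p)$, one for each $p\in A^{j-1}$. For each edge $Cf$ of $B$, the point $(C,x)$ is adjacent to the link $(f,(x+\sigma(C,f))_{<j})$ if $f$ has type $*$, or if $f$ has type $(j,i,\beta)$ and $x_{j,i}=\beta$.
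\end{tcolorbox}

\begin{lemma}\label{lem:parameters}
We have $\gamma(G)\leq4tn/K$, $\nabla_0(G)\leq t$ and $\nabla_1(G)\leq8Kt^2$.
\end{lemma}
\begin{proof}
The hubs and the links $(f,0)$ dominate $G$. Indeed, $(C,0)$ is dominated through the connector of type $*$. If $x\neq0$, let $j$ be its first nonzero block and let $x_{j,i}=1$. Then $(C,x)$ is dominated through the connector of type $(j,i,1)$. For the bound on $\nabla_0$, direct the edges from points to links and from links to hubs.

For $\nabla_1$ we define auxiliary arcs. A point has an arc to each of its neighbors. A link $z=(f,p)$ has an arc to each hub $f'$ such that $f$ and $f'$ are adjacent to a common site, including $f'=f$. It also has an arc to each link $z'$ that has a common point neighbor with $z$ and whose level is at most that of $z$. Such a link $z'$ is determined by the site of the common point and by its type. So all out-degrees are at most $4Kt$.

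Consider a $1$-shallow minor and fix a center in each branch set. The \emph{core} of a branch set is the whole set if its center is a point, and only the center otherwise. Cores have size at most $t+1\leq2t$. It suffices to show that for any two adjacent branch sets some arc leads from the core of one into the other.

Let $zu$ be an edge between them, where $z$ is a link. If $u$ is a point and a center, take the arc from $u$ to $z$. If $u$ is a hub, then it is the only hub adjacent to $z$, so $z$ lies in its core and we take the arc from $z$ to $u$. Otherwise $u$ is a point whose center is a link $z'$. If $z$ lies in its core, take an arc between $z$ and $z'$. If not, the center for $z$ is its hub, and $z'$ has an arc to this hub.\qed
\end{proof}

\begin{lemma}\label{lem:views}
Let $f$ have type $*$ and let $\tau\in A^L$ vanish outside the last block. The balls of radius $T+1$ in $G$ around $(f,0)$ and $(f,\tau)$ are isomorphic as rooted graphs.
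\end{lemma}
\begin{proof}
The ball $B'$ of radius $T+1$ around $f$ in $B$ is a tree, which we root at $f$. Both balls in $G$ lie in the subgraph $G'$ induced by the vertices that belong to nodes of $B'$. We construct an automorphism $\pi$ of the rooted tree $B'$ and strings $\tau_C,\tau_g\in A^L$ such that for each edge $Cg$ of $B'$:
\begin{enumerate}
\item[(i)] $\tau_g=\tau_C+\sigma(C,g)+\sigma(\pi C,\pi g)$;
\item[(ii)] if $g$ has type $(j,i,\beta)$, then $\pi g$ has type $(j,i,\beta+(\tau_C)_{j,i})$, and if $g$ has type $*$, then so does $\pi g$.
\end{enumerate}
By the definition of $G$, the maps $(C,x)\mapsto(\pi C,x+\tau_C)$, $g\mapsto\pi g$ and $(g,p)\mapsto(\pi g,p+(\tau_g)_{<j})$, where $j$ is the level of $g$, then form an automorphism of $G'$. With $\tau_f=\tau$ it sends $(f,0)$ to $(f,\tau)$.

Let $\pi$ fix $f$ and its children, and give all of them the string $\tau$. We proceed downwards, maintaining that for a site $C$ at depth $2h+1$ the first $L-1-h$ blocks of $\tau_C$ vanish. In particular, the first block always vanishes. So the rule in (ii) permutes the types, and it defines a bijection from the neighbors of $C$ to those of $\pi C$. As (ii) already holds for the parent of $C$, children are sent to children. For each child $g$ of $C$, define $\tau_g$ by (i).

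Send each child $C'$ of $g$ to the neighbor of $\pi g$ with label $\ell(C')+\ell(C)+\ell(\pi C)$. This is a bijection onto the children of $\pi g$. Define $\tau_{C'}$ by (i), so that
\[\tau_{C'}+\tau_C=\sigma(C,g)+\sigma(\pi C,\pi g)+\sigma(C',g)+\sigma(\pi C',\pi g).\]
If $g$ and $\pi g$ have the same type, this sum is zero by the choice of the label. Otherwise let $j$ be their level. Block $j$ of $\tau_C$ is then nonzero, so $j\geq L-h$, and the sum vanishes outside block $j-1$. In both cases (ii) holds for $C'g$, and the first $L-2-h$ blocks of $\tau_{C'}$ vanish.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Run a $T$-round algorithm on $G$ with uniformly random identifiers from $\{1,\ldots,|V(G)|\}$ and uniformly random port numbers. For a connector $f$ of type $*$, the $K$ links $(f,\tau)$ of Lemma~\ref{lem:views} are selected with the same probability~$\rho_f$. If $(f,0)$ is not selected, then for each of the $K$ sites $C$ adjacent to $f$ some vertex of $N[(C,0)]\setminus\{(f,0)\}$ is selected. This set consists of $(C,0)$ and links $(g,\sigma(C,g)_{<j})$ with $g$ of type $(j,i,0)$. The neighbors of a connector have distinct labels, so these sets are disjoint for different sites. The expected size of the output is therefore at least
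\[\sum_{f\text{ of type }*}\bigl(K\rho_f+K(1-\rho_f)\bigr)=n.\]
The same holds for some fixed choice of identifiers and ports. By Lemma~\ref{lem:parameters} the factor is at least $K/(4t)$.

Given $k$, let $t_0=(T+2)\log_2k+1$. If $k<16t_0^2$, the claimed bound is trivial. Otherwise choose the largest $m\geq1$ with $8\cdot2^mt_0^2\leq k$. Then $\nabla_0(G)\leq t\leq t_0$ and $\nabla_1(G)\leq k$, and the factor is at least $k/(64t_0^3)$.\qed
\end{proof}

\section{Conclusion}

On graphs with $\nabla_1(G)\leq k$, the best factor that a randomized algorithm reaches in an absolute constant number of rounds lies between $\Omega(k/\log^3k)$ and $\Oof(k)$. Deterministic algorithms come within $k^\eps$ of this without knowing $k$. A factor linear in $\nabla_0(G)$ requires a number of rounds polynomial in $k$, and that many rounds suffice.

We do not know whether the $\Oof(\log\log k)$ rounds in Theorem~\ref{thm:linear}(c) can be replaced by $\Oof(1)$. By Lemma~\ref{lem:regions} it would be enough to make Lemma~\ref{lem:small}(a) deterministic. Our algorithms also use large messages and solve hard problems locally, and it is open whether the same guarantees are possible with messages of logarithmic size.

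\begin{thebibliography}{99}

\bibitem{AS} Amiri, S., Siebertz, S.: Almost optimal constant-round approximation of dominating set in graph classes with excluded minors. arXiv:2610.09618 (2026)

\bibitem{ASW} Amiri, S., Siebertz, S., Wawrzyniak, W.: Paying for fractional error: tight constant-round approximation of covering problems with short broadcasts. arXiv:2611.02057 (2026)

\bibitem{BU} Bansal, N., Umboh, S.W.: Tight approximation bounds for dominating set on graphs of bounded arboricity. Inf. Process. Lett. \textbf{122}, 21--24 (2017)

\bibitem{BCS} Bar-Yehuda, R., Censor-Hillel, K., Schwartzman, G.: A distributed $(2+\eps)$-approximation for vertex cover in $O(\log\Delta/\eps\log\log\Delta)$ rounds. J. ACM \textbf{64}(3) (2017)

\bibitem{BGPW} Bonamy, M., Gavoille, C., Picavet, T., Wesolek, A.: Local constant approximation for dominating set on graphs excluding large minors. arXiv:2504.01091 (2025)

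\bibitem{CHWW} Czygrinow, A., Ha\'n\'ckowiak, M., Wawrzyniak, W., Witkowski, M.: Distributed approximation algorithms for the minimum dominating set in $K_h$-minor-free graphs. In: ISAAC (2018)

\bibitem{DGI} Dory, M., Ghaffari, M., Ilchi, S.: Near-optimal distributed dominating set in bounded arboricity graphs. In: PODC (2022), arXiv:2206.05174

\bibitem{Dvorak} Dvo\v{r}\'ak, Z.: On distance $r$-dominating and $2r$-independent sets in sparse graphs. J. Graph Theory \textbf{91}(2), 162--173 (2019)

\bibitem{Hakimi} Hakimi, S.L.: On the degrees of the vertices of a directed graph. J. Franklin Inst. \textbf{279}(4), 290--308 (1965)

\bibitem{HQ} Har-Peled, S., Quanrud, K.: Approximation algorithms for polynomial-expansion and low-density graphs. SIAM J. Comput. \textbf{46}(6), 1712--1744 (2017)

\bibitem{Heydt} Heydt, O., Kublenz, S., Ossona de Mendez, P., Siebertz, S., Vigny, A.: Distributed domination on sparse graph classes. Eur. J. Comb. (2025), arXiv:2207.02669

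\bibitem{KW} Kivinen, J., Warmuth, M.K.: Exponentiated gradient versus gradient descent for linear predictors. Inf. Comput. \textbf{132}(1), 1--63 (1997)

\bibitem{KSV} Kublenz, S., Siebertz, S., Vigny, A.: Constant round distributed domination on graph classes with bounded expansion. In: SIROCCO (2021), arXiv:2012.02701

\bibitem{KMW} Kuhn, F., Moscibroda, T., Wattenhofer, R.: Local computation: lower and upper bounds. J. ACM \textbf{63}(2), 17:1--17:44 (2016)

\bibitem{LPW} Lenzen, C., Pignolet, Y.A., Wattenhofer, R.: Distributed minimum dominating set approximations in restricted families of graphs. Distrib. Comput. \textbf{26}(2), 119--137 (2013)

\bibitem{LW} Lenzen, C., Wattenhofer, R.: Minimum dominating set approximation in graphs of bounded arboricity. In: DISC, pp. 510--524 (2010)

\bibitem{LWenning} Lenzen, C., Wenning, S.: Tight bounds for constant-round domination on graphs of high girth and low expansion. arXiv:2408.12998 (2024)

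\bibitem{NO} Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Grad and classes with bounded expansion I. Decompositions. Eur. J. Comb. \textbf{29}(3), 760--776 (2008)

\bibitem{Picavet} Picavet, T.: Almost tight distributed approximation for domination in sparse graph classes. arXiv:2610.31203 (2026)

\end{thebibliography}
\end{document}
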